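\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{times}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{property}[theorem]{Property}
\newtheorem{claim}[theorem]{Claim}

\begin{document}

\title{Sharp Bounds for the Exploration of Periodically Varying Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the number of moves needed to explore a \emph{periodically varying} (PV) graph, in which an agent travels by riding $k$ carriers whose routes have period at most $p$. Flocchini, Mans and Santoro proved that this number is $\Theta(kp)$ when all periods are equal and $\Theta(kp^2)$ in general, with a factor of three between the bounds in both cases.

We close both gaps for an agent that knows $p$. With equal periods, the optimal worst-case cost is exactly $kp-1$. In general it is $(3-o(1))kp^2$, and it drops to $(2+o(1))kp^2$ if the agent has a map. These estimates hold whenever $k$ and $p$ both grow, at any relative rate, and the lower bounds need only routes that are simple cycles.

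We also determine the order of the cost when the agent knows only an upper bound $B$ on $p$, without the earlier assumption $B=O(p)$. In particular, if the sites have identifiers, we reduce the cost from $O(kB^2)$ to $O(kpB)$, which is optimal.
\end{abstract}

\section{Introduction}

In \emph{graph exploration}, a mobile agent must visit all the nodes of a network and then stop. When the links of the network change with time, the cost of this task depends on their timing as much as on the topology. A basic model of such networks is the \emph{periodically varying graph} (PV graph) of Flocchini, Mans and Santoro \cite{FMS09,FMS13}. It consists of $n$ sites and $k$ carriers, each of which repeats a fixed route; the longest route has period $p$. The agent is always on a carrier, and can change carriers only when they meet. The system is \emph{homogeneous} if all periods are equal, and \emph{heterogeneous} otherwise.

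The main result of \cite{FMS09} is that exploration costs $\Theta(kp)$ moves in homogeneous systems and $\Theta(kp^2)$ in heterogeneous ones. For $p\ge k-1$, the lower bounds proved there are about $(k-2)(p+1)$ and $(k-2)p(p-1)$. The upper bounds come from Algorithm {\sc Hitch-a-ride}. Given a bound $B\ge p$, it makes at most $(3k-2)B$ and $(3k-2)B^2$ moves respectively, and so has optimal order if $B=O(p)$. Even for $B=p$ a factor of three remains, and to our knowledge it has not been reduced since.

Later work has mostly considered other tasks or other models, such as black hole search \cite{FKMS12} and agents that can wait at the sites \cite{IW11}. Closest to our problem is the exploration of temporal graphs whose edges recur regularly, where the standard upper bound comes from walking around a spanning tree (e.g., see \cite{AKM14,Ada25,EHK21}). Adamson \cite{Ada25} shows that this bound is essentially tight for periodic edges, by means of a star whose edges all appear at the same instant. That example does not carry over to PV graphs: carriers that meet a common carrier at the same instant also meet each other.

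In this paper we determine the leading constants for a deterministic agent that knows $p$. They are $1$, $2$ and $3$, as the following table shows. Here $o(1)$ tends to $0$ as $\min\{k,p\}\to\infty$.

\begin{center}
\begin{tabular}{|l|l||c|c|}
\hline
{\tt System} & {\tt Knowledge} & {\tt Leading terms in \cite{FMS09}} & {\tt Optimal cost}\\
\hline\hline
\emph{Homogeneous} & $p$, or the whole graph & $kp$ to $3kp$ & $kp-1$\\
\hline
\emph{Heterogeneous} & the whole graph & $kp^2$ to $3kp^2$ & $(2+o(1))kp^2$\\
\hline
\emph{Heterogeneous} & $p$, or all of $n,k,p$ & $kp^2$ to $3kp^2$ & $(3-o(1))kp^2$\\
\hline
\end{tabular}
\end{center}

In the first row the improvement is an algorithm, an online form of Hierholzer's construction of Euler tours \cite{Hie73}. In the other two rows it is the lower bound, and the last is our main result. {\sc Hitch-a-ride} may pay $p^2$ three times for each carrier: to reach it, to find all the carriers it meets, and to come back from it. We show that no protocol can avoid any of the three payments. It follows that a map saves a third of the worst-case cost in heterogeneous systems, and nothing in homogeneous ones.

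We then consider an agent that knows only a bound $B\ge p$, which may be arbitrarily loose. The optimal costs are as follows; each holds with leading constant $1$ when $p$ and $B/p$ tend to infinity.

\begin{center}
\begin{tabular}{|l||c|c|}
\hline
{\tt Sites} & \emph{Known to be homogeneous} & \emph{General}\\
\hline\hline
\emph{Anonymous} & $\Theta(kB)$ & $\Theta(kB^2)$\\
\hline
\emph{With ids} & $\Theta(kB)$ & $\Theta(kpB)$\\
\hline
\end{tabular}
\end{center}

We do not determine the leading constants as functions of a bounded ratio $B/p$, nor for an agent that knows only $n$, nor for randomized agents.

The proof of the lower bound for known graphs is deferred to the Appendix.

\section{Model and Terminology}

\subsection{Periodically Varying Graphs}

We use the model of \cite{FMS09}. There are $n$ \emph{sites} and $k\le n$ \emph{carriers}. Carriers have distinct identifiers. Sites may have them too (a system \emph{with ids}) or be indistinguishable (an \emph{anonymous} system). The \emph{route} of a carrier $c$ is a sequence of $p(c)$ sites, repeated forever at the rate of one step per time unit. We call $p(c)$ the \emph{period} of $c$, and $p=\max_c p(c)$ the period of the PV graph formed by the routes. We assume throughout that $p\ge3$.

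A site is \emph{private} if it lies on only one route. A route is a \emph{simple cycle} if its $p(c)\ge 3$ sites are distinct. Such routes belong to the most restricted class considered in \cite{FMS09}, that of \emph{circular} routes.

Two carriers \emph{meet} at time $t$ if they are then at the same site. The \emph{meeting graph} has the carriers as vertices, two of them being adjacent if they ever meet. The meetings of $c$ and $c'$ recur every $\operatorname{lcm}(p(c),p(c'))\le p^2$ time units.

\subsection{Exploring Agent and Cost}

The agent starts at time $0$ at the initial site of some carrier. At each time it sees the identifiers of the carriers at its site, and the identifier of the site if there is one. It then halts, or makes one \emph{move} with one of these carriers; it cannot wait at a site. A \emph{ride} on $c$ is a maximal closed time interval during which the agent moves with $c$.

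A \emph{protocol} chooses each action deterministically from the initial knowledge and the observations made so far. Memory is unlimited, and an undefined action is read as halting. The protocol \emph{explores} a PV graph if, from every starting position, the agent visits all sites and halts. Its cost is the largest number of moves made.

A PV graph is \emph{feasible} if from each carrier some sequence of moves visits all sites. In a feasible graph, therefore, the routes in any one component of the meeting graph cover all sites. Conversely, if every site is on a route and the meeting graph is connected, then the graph is feasible.

\section{Lower Bounds on Number of Moves}

\subsection{Homogeneous Systems}

The \emph{flower} $F(k,p)$ consists of $k$ simple cycles of period $p$ that start at a common site, the \emph{depot}, and are otherwise disjoint. It is a simplified form of the circular example in \cite{FMS09}.

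\begin{theorem}\label{thm:homoLB}
Exploring $F(k,p)$ takes at least $kp-1$ moves, even for an agent that knows the graph.
\end{theorem}

\begin{proof}
The last site of each route is private, so it can be visited only at times $t\equiv-1\pmod p$. The $k$ last sites require $k$ different such times.
\end{proof}

\subsection{Heterogeneous Systems}

\subsubsection{Chain Systems}

Both heterogeneous bounds use the following construction. Let $p_0,\dots,p_L$ be integers in $[3,p]$ with $\gcd(p_{i-1},p_i)=1$, and put $P_i=p_{i-1}p_i$ for $1\le i\le L$. Let $a_0=0,a_1,\dots,a_L$ be integers, called \emph{offsets}, such that
\begin{equation}\label{eq:offset}
a_{i+1}\not\equiv a_i\pmod{p_i}\qquad(0\le i<L).
\end{equation}
A \emph{chain} consists of carriers $c_0,\dots,c_L$, where $c_i$ follows a simple cycle of period $p_i$. The carrier $c_0$ is at the depot at time $0$. For $1\le i\le L$, the sites occupied by $c_{i-1}$ and by $c_i$ at time $a_i$ are identified; call this site $x_i$. By (\ref{eq:offset}), the depot and $x_1,\dots,x_L$ are distinct. All other sites are private, so every route has a private site.

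A \emph{chain system} consists of $g$ chains, with the same periods but possibly different offsets, and of at least one \emph{spare} carrier. Each spare carrier follows a simple cycle of period $p$ starting at the depot. Different chains and spare carriers share only the depot, where the agent starts. The Chinese remainder theorem gives the following.

\begin{property}\label{prop:chain}
In each chain, $c_{i-1}$ and $c_i$ meet exactly at the times $t\equiv a_i\pmod{P_i}$. All other meetings take place at the depot. A chain system is feasible and has period $p$, and its number of sites does not depend on the offsets.
\end{property}

The agent \emph{descends link $i$} of a chain when it switches from $c_{i-1}$ to $c_i$, and \emph{ascends} it when it switches back. Any two such switches are separated by at least one move. A \emph{trip at level $i$} is the interval from a descent of link $i$ to the next ascent of that link. Its length is a positive multiple of $P_i$.

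\subsubsection{Known Graph}

Suppose that $P_i=P_{i+1}$. Then the shortest ride on $c_i$ from link $i$ to link $i+1$ and the shortest ride back have total length exactly $P_i$, so a chain that is slow in one direction is fast in the other. By varying the periods, one can make a long chain slow in both directions, whatever the time at which it is entered.

\begin{theorem}\label{thm:mapLB}
For every $\eta>0$ there is a $K$ such that, for all $k,p\ge K$, some feasible PV graph with $k$ carriers and period $p$ takes at least $(2-\eta)kp^2$ moves to explore. This is so even if the agent knows the graph and all routes are simple cycles.
\end{theorem}

The proof is given in the Appendix.

\subsubsection{Unknown Graph}

If the agent does not know the graph, we can choose each offset at the last moment. When the agent first boards $c_i$, we let $c_{i+1}$ appear just before $c_{i-1}$ returns. As $P_{i+1}$ will be slightly larger than $P_i$, the order of these two meetings is reversed immediately afterwards, and the way back is slow too. These two long rides still do not reveal all the neighbours of $c_i$: a carrier of intermediate period can meet $c_i$ only in the gaps between them.

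\begin{theorem}\label{thm:mainLB}
There is an absolute constant $C$ with the following property. For all $k$ and $p$ there is an $n$ such that every protocol that explores all feasible PV graphs with $n$ sites, $k$ carriers and period $p$ makes, in one of them, at least
\[
\bigl(3-C(k^{-1/2}+p^{-1/3})\bigr)\,kp^2
\]
moves. This is so even if the agent knows $n$, $k$ and $p$, the sites have ids, and all routes are simple cycles.
\end{theorem}

\begin{proof}
Let $L=\lfloor\min\{k^{1/2},p^{1/3}\}\rfloor$. We may assume $L>60$, since otherwise the bound is negative for a suitable $C$.

\medskip\noindent\emph{The periods.}
Let $\Delta$ be the least integer such that $\Delta\ge3L$ and $\Delta-2$ is a power of two. Then $\Delta$ is even and $\Delta\le6L$. Let $p_L$ be the largest integer not exceeding $p$ with $p_L\equiv1\pmod\Delta$, and put $p_i=p_L-(L-i)\Delta$. All the $p_i$ are odd and at least $p-12L^2\ge 4p/5$, and consecutive ones are coprime. For $1\le i<L$, put
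\[
\delta_i=P_{i+1}-P_i=2\Delta p_i .
\]
Since $P_i\ge p^2-24L^2p$ and $3L\delta_i\le36L^2p$, we have
\begin{equation}\label{eq:w}
P_i-3L\delta_i\ \ge\ w:=p^2-60L^2p\ \ge\ (1-60/L)\,p^2\ >\ 0.
\end{equation}
Take a chain system with $g=\lfloor(k-3)/(L+1)\rfloor$ chains and $k-2$ carriers in all. Let $n_0$ be its number of sites, and set $n=n_0+p-1$.

The last two carriers, $z$ and $z'$, will be added later. They follow simple cycles of periods $q$ and $p+1-q$, for some $3\le q\le p-2$. The route of $z$ passes through one private site $y$ of the chain system, where $z$ meets the carrier of $y$. The carrier $z'$ meets $z$ at one other site of $z$. These are the only shared sites that we create. For every $q$ this adds $p-1$ sites, so the \emph{completed system} is feasible and has $n$ sites, $k$ carriers and period $p$.

\medskip\noindent\emph{The execution.}
Let $T=3(g-1)(L-2)w$. As $k\ge L^2$, (\ref{eq:w}) gives $T\ge(3-O(1/L))kp^2$. It thus suffices to prove that $T$ moves are necessary.

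Give the protocol the values $n,k,p$, and run it in the chain system until it halts or has made $T-1$ moves. In every chain let $a_1=1$. When the agent descends link $i<L$ of a chain for the first time, say at time $\tau$, set in that chain
\begin{equation}\label{eq:rule}
a_{i+1}=\tau+P_i-1.
\end{equation}
Then $a_{i+1}\equiv a_i-1\pmod{p_i}$, so (\ref{eq:offset}) holds. At the end of the run, define the remaining offsets by $a_{i+1}=a_i-1$.

These choices are consistent with what the agent has seen. Indeed, give the site occupied by $c$ at time $t$ the identifier $(c,\,t\bmod p(c))$, except that the depot has its own identifier and $x_i$ takes its identifier from $c_{i-1}$. Then, until the first descent of link $i$, no observation depends on $a_{i+1},\dots,a_L$.

We will add $z$ and $z'$ so that the agent is never at the same site as $z$ during the run. The protocol then acts in the same way in the completed system and visits no new site. So it either halts too early or needs at least $T$ moves.

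In every chain, except possibly the one containing the last carrier ridden, all trips are complete. Among these chains, fix one in which the agent makes fewer than $3(L-2)w$ moves with $c_1,\dots,c_L$. If it never boards $c_L$, take $q=3$ and let $y$ be a private site of $c_L$; then we are done. Assume from now on that it boards $c_L$.

\medskip\noindent\emph{The rides on one carrier.}
Consider a trip at level $i$, where $1\le i<L$. Its length is $\ell P_i$ for some integer $\ell<3L$, because $w\le P_i$. The trips at level $i+1$ inside it have total length $mP_{i+1}$ for some integer $m\ge0$. Call the trip \emph{deep} if $m\ge1$, and call $r=\ell-m$ its \emph{weight}. During the trip, the number of moves made with $c_i$ is
\begin{equation}\label{eq:weight}
\ell P_i-mP_{i+1}=rP_i-m\delta_i .
\end{equation}
This number is positive, so $r\ge1$. By (\ref{eq:w}) it is at least $rw$.

If the first trip at level $i$ is deep, then its weight is at least $2$. Indeed, by (\ref{eq:rule}) and $P_{i+1}>P_i$, the agent makes at least $P_i-1$ moves with $c_i$ before it can descend link $i+1$. It makes at least one more after coming back, whereas (\ref{eq:weight}) is less than $P_i$ if $r=1$ and $m\ge1$.

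Call a level \emph{light} if its trips have total weight at most $2$. A light level has exactly one deep trip. It has at least one because $c_L$ is reached. If it had two, then either the first trip would be deep or there would be three trips, and in both cases the total weight would be at least $3$.

A level that is not light accounts for at least $3w$ moves. By the choice of the chain, there are therefore two light levels $i'<i$ among $1,\dots,L-1$. All rides on $c_i$ lie inside the only deep trip at level $i'$, and hence inside an interval of length less than $3Lw\le 3LP_i$.

Write $P=P_i$ and $\delta=\delta_i$, and measure time from the first descent of link $i$. The meetings of $c_i$ with $c_{i-1}$ and with $c_{i+1}$ take place, respectively, at the times
\[
e_l=lP\qquad\text{and}\qquad f_l=lP+(l-1)\delta-1\qquad(l\in\mathbb Z).
\]
Since $3L\delta<P$, we have
\begin{equation}\label{eq:order}
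f_0<0<f_1=e_1-1,\qquad e_l<f_l<e_{l+1}\quad(2\le l\le3L).
\end{equation}

\begin{claim}\label{cl:rides}
There is a $j$ with $2\le j<3L$ such that all rides on $c_i$ are contained in
\[
U=[0,e_1]\ \cup\ \bigcup_{2\le l<j}[e_l,f_l]\ \cup\ [f_j,e_{j+1}].
\]
\end{claim}

\begin{proof}
Let $[e_\alpha,e_\beta]$ be the deep trip at level $i$; we know that $\beta<3L$. Let $f_s$ be the time of the first descent of link $i+1$, and $f_j$ the time of its last ascent. Then $1\le s<j$. From $f_j<e_\beta$ we get $\beta\ge j+1$, and in particular $j<3L$. Moreover $m\le j-s$. The weight of the trip therefore satisfies
\[
r=\beta-\alpha-m\ \ge\ 1+s-\alpha .
\]
If equality holds, then $\beta=j+1$ and $m=j-s$, so the only rides on $c_i$ in this trip are $[e_\alpha,f_s]$ and $[f_j,e_{j+1}]$.

Suppose that $\alpha=0$. As $r\le2$, we have $s=1$ and $r=2$. So equality holds and there is no other trip. The rides are $[0,f_1]$ and $[f_j,e_{j+1}]$.

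Suppose that $\alpha>0$. Then there are exactly two trips, both of weight $1$. The first is not deep, so it is $[0,e_1]$, and $\alpha\ge2$. From $e_\alpha<f_s<e_{s+1}$ we get $s\ge\alpha$. As $r=1$, we have $s=\alpha$ and equality holds. The rides are $[0,e_1]$, $[e_\alpha,f_\alpha]$ and $[f_j,e_{j+1}]$, with $2\le\alpha<j$.
\end{proof}

\noindent\emph{The hidden carrier.}
Let $q=p_{i+1}-2=p_i+(\Delta-2)$. It is coprime to $p_i$, because $p_i$ is odd and $\Delta-2$ is a power of two. Define
\[
h_l=f_l-1+2(j-l)p_i\qquad(l\in\mathbb Z).
\]
This is an arithmetic progression with difference $P_{i+1}-2p_i=p_iq$.

\begin{claim}\label{cl:hide}
No $h_l$ belongs to $U$.
\end{claim}

\begin{proof}
Since $j<3L\le\Delta$, we have $2jp_i<\delta$. Hence $h_0=-\delta-2+2jp_i<0$. For $1\le l<j$, we have $h_l>f_l+1$ and $h_l<lP+l\delta<e_{l+1}$. Thus $h_l$ lies strictly between $\max\{e_l,f_l\}$ and $e_{l+1}$, and by (\ref{eq:order}) it is not in $U$. Next, $h_j=f_j-1$ lies strictly between $e_j$ and $f_j$, so it is not in $U$ either. Finally, $h_{j+1}=e_{j+1}+j\delta-2-2p_i>e_{j+1}$. The remaining terms are smaller than $h_0$ or larger than $h_{j+1}$.
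\end{proof}

The carrier $c_i$ is at $x_i$ when $t\equiv0$, and at $x_{i+1}$ when $t\equiv-1\pmod{p_i}$. Every $h_l$ is congruent to $-2$ modulo $p_i$, so at all these times $c_i$ is at one and the same private site $y$. Let $z$ have period $q$ and be at $y$ when $t\equiv h_0\pmod q$. By the Chinese remainder theorem, $z$ and $c_i$ meet exactly at the times $h_l$. The agent is at $y$ only during its rides on $c_i$. By Claims \ref{cl:rides} and \ref{cl:hide} it never meets $z$, and the theorem follows.
\end{proof}

The large number of sites in these constructions serves only to make the routes simple cycles. If arbitrary routes are allowed and $k,p$ are large, Theorems \ref{thm:mapLB} and \ref{thm:mainLB} hold for \emph{every} prescribed $n$ with $3k\le n\le kp/2$. To see this, merge private sites of the same route, which changes no meeting. In Theorem \ref{thm:mainLB}, fix the number of sites of each route in advance, and let $z,z'$ contribute three new sites. Merge the sites of $c_i$ when $a_{i+1}$ is chosen, leaving alone the one occupied at time $a_{i+1}-1$, which is the only candidate for $y$ on that route. At most three sites per carrier need to be kept.

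\subsection{Loose Bounds on the Period}

Suppose now that the agent is given only a bound $B$. Its protocol must then explore all feasible PV graphs of period at most $B$, or all homogeneous ones if it is told that the system is homogeneous.

\begin{theorem}\label{thm:looseLB}
Let $B\ge p$ and $b=\max\{B/2,\,B-p\}$. In $F(k,p)$, a protocol that is given only $B$ makes at least
\begin{enumerate}
\item $k(p-1)b$ moves, if the sites have ids;
\item $k(1-1/p)\,b(b-1)$ moves, if the sites are anonymous;
\item $k(1-1/p)\,b$ moves, with or without ids, if it is also told that the system is homogeneous.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) Let $q$ be the largest integer not exceeding $B$ that is coprime to $p$. Then $q>B-p$. Also $q=p-1$ if $B=p$, and $q>p$ otherwise. Hence $q\ge b$.

For every private site $y$ and every residue $\rho$ modulo $q$, the agent must be at $y$ at some time $t\equiv\rho\pmod q$. Otherwise, add a carrier of period $q$ that is at $y$ at exactly those times, and at new sites at all other times. It meets the carrier of $y$, so the new system is feasible. The agent never sees it, and halts too early. Each of the $k(p-1)$ private sites other than the depot thus accounts for $q$ moves.

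(2) Let $p'=p\lfloor B/p\rfloor\ge b$. Consider the system of period $p'$ in which each carrier runs through $p'/p$ cycles of length $p$ in turn, all cycles being disjoint except for the depot. Without site ids, the agent behaves in it exactly as in $F(k,p)$. It has $k(1-1/p)p'$ private sites other than the depot, and the argument of (1) applies with $q=p'-1$.

(3) Regard the routes of $F(k,p)$ as having period $p'$. The agent must reach each of their $k(1-1/p)p'$ positions that are not at the depot. Otherwise, putting a new site in a missed position gives a feasible homogeneous system in which it halts too early.
\end{proof}

\section{Optimal Explorations}

We now give upper bounds that match those of the previous section.

\subsection{Exploration of Homogeneous PV Graphs}

In a homogeneous system, a detour whose length is a multiple of $p$ leaves all carriers where they were. The agent can therefore interrupt its tour of one route, tour another, and resume the first at no extra cost. This is Hierholzer's method of splicing closed walks \cite{Hie73}. Boarding each new carrier at first sight is also a feature of the second algorithm of \cite{FMS09}; the saving here comes from resuming an interrupted tour instead of restarting it.

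Initially $Boarded=\emptyset$. The agent calls the following procedure on a carrier at its starting site, and halts just before the last move of this outermost call.

\begin{center}
\fbox{\begin{minipage}{11cm}
{\sc Euler-Ride}$(c)$
\begin{tabbing}
\quad\=\quad\=\kill
$Boarded:=Boarded\cup\{c\}$\\
{\bf repeat} $p$ times\\
\>{\bf while} some carrier $c'\notin Boarded$ is at the current site {\bf do}\\
\>\>{\sc Euler-Ride}$(c')$\\
\>make one move with $c$
\end{tabbing}
\end{minipage}}
\end{center}

\begin{theorem}\label{thm:euler}
Given $p$, Algorithm {\sc Euler-Ride} explores every feasible homogeneous PV graph of period $p$ in at most $kp-1$ moves. It needs neither site ids nor knowledge of $n$ or $k$.
\end{theorem}

\begin{proof}
The procedure is called at most once for each carrier. We show, by induction from the innermost calls, that each call makes only legal moves, lasts a multiple of $p$, and ends at the site where it began. Consider a call on $c$ that starts at time $\tau$. By induction, each inner call returns the agent and all carriers to their previous positions. So $c$ is present whenever the agent has to move with it, and these $p$ moves form one full tour of its route. This completes the induction.

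For $0\le j<p$, the tests in iteration $j$ take place at times congruent to $\tau+j$ modulo $p$. Hence the agent visits all sites of $c$, and every carrier that meets $c$ is eventually boarded. The boarded carriers thus form a component of the meeting graph, and their routes cover all sites. Each of them is used for $p$ moves. The very last move only returns to the starting site and is omitted.
\end{proof}

\subsection{Exploration of Heterogeneous PV Graphs}

Here we use the scheme of {\sc Hitch-a-ride} \cite{FMS09}, a depth-first traversal of the meeting graph. On boarding a carrier $c$ for the first time, the agent performs a \emph{visit}: it rides $c$ until it has seen all the sites of $c$ and knows all the neighbours of $c$. To cross an edge of the meeting graph, it rides until the next meeting. There are at most $k$ visits and $2(k-1)$ crossings. So, if each visit takes at most $V$ moves, the total is at most
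\begin{equation}\label{eq:dfs}
kV+2(k-1)p^2 .
\end{equation}
If the graph is known, $V=p$ suffices. If a bound $B\ge p$ is known, $V=B^2$ suffices, which for $B=p$ is the bound $(3k-2)p^2$ of \cite{FMS09}. Together with Theorems \ref{thm:homoLB}, \ref{thm:mapLB}, \ref{thm:mainLB} and \ref{thm:euler}, this determines the three constants.

\begin{theorem}\label{thm:main}
The optimal worst-case number of moves for exploring feasible PV graphs with $k$ carriers and period $p$ is
\begin{enumerate}
\item exactly $kp-1$ in homogeneous systems, whether the agent knows only $p$ or the whole graph;
\item $(2+o(1))kp^2$ in general systems, as $\min\{k,p\}\to\infty$, if the agent knows the whole graph;
\item $\bigl(3-O(k^{-1/2}+p^{-1/3})\bigr)kp^2$ in general systems, whether the agent knows only $p$ or all of $n,k,p$.
\end{enumerate}
Each statement holds with or without site ids, and also when all routes are required to be simple cycles.
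\end{theorem}

\subsection{Exploration with a Loose Bound}

When $B$ is much larger than $p$, the visits dominate (\ref{eq:dfs}). With site ids they can be shortened, because the agent can first find the period of the carrier it is riding. We use the theorem of Fine and Wilf \cite{FW65}: a word of length at least $d+d'$ that has periods $d$ and $d'$ also has period $\gcd(d,d')$.

\begin{center}
\fbox{\begin{minipage}{11cm}
{\sc Measured-Visit}$(c)$
\begin{tabbing}
make $2B$ moves with $c$, recording the sequence of sites\\
$d:=$ the least period of the recorded sequence\\
continue with $c$ until $\max\{2,d\}\,B$ moves have been made in all\\
{\bf return} the set of carriers met
\end{tabbing}
\end{minipage}}
\end{center}

\begin{theorem}\label{thm:ids}
Given only $B\ge p$, the traversal that uses {\sc Measured-Visit} explores every feasible PV graph with ids in at most $kpB+2(k-1)p^2$ moves.
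\end{theorem}

\begin{proof}
The recorded sequence has periods $d$ and $p(c)$, where $d\le p(c)\le B$. By the theorem of Fine and Wilf and the minimality of $d$, we have $d\mid p(c)$. The sequence contains a whole tour of $c$, so the position of $c$ repeats every $d$ steps forever. The meetings of $c$ with any neighbour $c'$ therefore recur every $\operatorname{lcm}(d,p(c'))\le dB$ steps, and the visit finds all neighbours. Now apply (\ref{eq:dfs}) with $V=pB$.
\end{proof}

In anonymous systems, (\ref{eq:dfs}) gives $kB^2+2(k-1)p^2$. In systems known to be homogeneous, a visit takes $B$ moves and a crossing at most $p$, for a total of at most $kB+2(k-1)p$. Comparing these three bounds with Theorem \ref{thm:looseLB}, we obtain optimality without the assumption $B=O(p)$.

\begin{theorem}
For every $B\ge p$, the optimal worst-case cost for an agent that is given only $B$ is $\Theta(kpB)$ in systems with ids and $\Theta(kB^2)$ in anonymous systems. It is $\Theta(kB)$, with or without ids, in systems known to be homogeneous. If $p$ and $B/p$ tend to infinity, the leading constant is $1$ in all three cases.
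\end{theorem}

\appendix
\section{Appendix: Proof of Theorem \ref{thm:mapLB}}

We build a chain that has one slow journey downwards and one slow journey upwards, neither of which the agent can overtake. The whole chain will repeat after a time that is short compared with these journeys. Whenever the agent sets out, it is then just behind a copy of one of them.

Fix $0<\epsilon\le1/10$ with $11\epsilon<\eta$. Choose $r\ge2$ such that $4r(1-\epsilon)^{r-1}\le\epsilon^2$. By the prime number theorem, there is an integer $N\ge1/\epsilon$ such that $[(1-\epsilon)N,N]$ contains a set $\mathcal P$ of $r$ primes. Let $M_0$ be their product.

The numbers $D_i$ in the next claim will be, up to scale, the differences between the times at which the two journeys use link $i$.

\begin{claim}\label{cl:seq}
There are an integer $L$, primes $b_0,\dots,b_L\in\mathcal P$ with $b_{i-1}\ne b_i$, and integers $D_1=0,D_2,\dots,D_L$ such that, with $Q_i=b_{i-1}b_i$,
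\begin{enumerate}
\item $Q_i$ divides $D_i$ for $1\le i\le L$;
\item $D_{i+1}-D_i<Q_i+Q_{i+1}$ for $1\le i<L$;
\item $D_L-2M_0\ge(2-11\epsilon)N^2(L+1)$.
\end{enumerate}
\end{claim}

\begin{proof}
Let $h=\lceil\epsilon N\rceil\le2\epsilon N$. Every prime in $\mathcal P$ exceeds $2h$. Start from any $b_0\ne b_1$ and $D_1=0$.

At step $i\ge1$, let $y_i$ be the integer $(D_i+Q_i)/b_i$. Call $i$ \emph{good} if $y_i\bmod b'\in[1,2h]$ for some $b'\in\mathcal P\setminus\{b_i\}$, and in that case let $b_{i+1}=b'$. Otherwise call $i$ \emph{bad}, and let $b_{i+1}$ be any element of $\mathcal P\setminus\{b_i\}$. Put
\[
D_{i+1}=Q_{i+1}\lceil y_i/b_{i+1}\rceil ,
\]
the least multiple of $Q_{i+1}$ that is at least $D_i+Q_i$. Then (1) and (2) hold, and the $D_i$ increase. If $i$ is good, then
\[
D_{i+1}-D_i\ \ge\ Q_i+Q_{i+1}-2hb_i\ \ge\ (2-8\epsilon)N^2 .
\]

It remains to count the bad steps $i<L$. Fix $b\in\mathcal P$. Let $Y_b$ be the set of integers $y$ such that $y\bmod b'\notin[1,h]$ for all $b'\in\mathcal P\setminus\{b\}$. This set has period $M_0$ and, by the Chinese remainder theorem, density $\prod_{b'\ne b}(1-h/b')\le(1-\epsilon)^{r-1}$.

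If $i$ is bad and $b_i=b$, then all $h$ integers in $(y_i-h,y_i]$ belong to $Y_b$. These intervals are disjoint: if $i<i'$ and $b_i=b_{i'}=b$, then
\[
by_{i'}=D_{i'}+Q_{i'}\ \ge\ D_{i+1}+bh\ \ge\ by_i+bh .
\]
Their integers lie in $[1,4NL]$, since $h\le y_i\le D_{i+1}/b\le2N^2L/b$. Summing over $b$, we find that the number of bad steps is at most
\[
\frac rh\Bigl(4NL(1-\epsilon)^{r-1}+M_0\Bigr)\ \le\ \epsilon L+rM_0 .
\]
Hence $D_L\ge(2-8\epsilon)N^2\bigl((1-\epsilon)L-1-rM_0\bigr)$. Since $(2-8\epsilon)(1-\epsilon)\ge2-10\epsilon$, (3) holds for all large $L$.
\end{proof}

Fix such a sequence; all choices so far depend only on $\epsilon$. Given a large $p$, let $u$ be the largest integer with $u\equiv1\pmod{M_0}$ and $(u+M_0)N\le p$, and let $v=u+M_0$. Then $u$, $v$ and $M_0$ are pairwise coprime, and $uvN^2/p^2\to1$ as $p\to\infty$.

Put $p_i=ub_i$ for even $i$ and $p_i=vb_i$ for odd $i$. These periods lie in $[3,p]$, and consecutive ones are coprime. Moreover, every $P_i=uvQ_i$ divides $M=uvM_0$. Define
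\[
a_1=1,\qquad a_{i+1}=a_i+P_{i+1}-1,\qquad s_i=a_i-uvD_i .
\]
The offsets $a_i$ satisfy (\ref{eq:offset}). Take the chain system with $k$ carriers and $g=\lfloor(k-1)/(L+1)\rfloor$ chains, all with these offsets.

\begin{claim}\label{cl:trip}
Every trip at level $1$ that reaches $c_L$ has length at least $uv(D_L-2M_0)$.
\end{claim}

\begin{proof}
By Claim \ref{cl:seq}(1), for every integer $m$ both $a_i+mM$ and $s_i+mM$ are congruent to $a_i$ modulo $P_i$. By the definition of the offsets and by Claim \ref{cl:seq}(2),
\begin{equation}\label{eq:barrier}
a_{i+1}-a_i\le P_{i+1},\qquad s_i-s_{i+1}=uv(D_{i+1}-D_i)-P_{i+1}+1\le P_i .
\end{equation}
During the trip, the agent descends links $1,\dots,L$ at some times $t_1<\dots<t_L$, and later ascends links $L,\dots,1$ at some times $t'_L<\dots<t'_1$.

Choose $m$ such that $0\le t_1-(a_1+mM)<M$. If $t_i\ge a_i+mM$, then (\ref{eq:barrier}) gives $t_{i+1}>a_{i+1}+mM-P_{i+1}$. Since $t_{i+1}\equiv a_{i+1}\pmod{P_{i+1}}$, it follows that $t_{i+1}\ge a_{i+1}+mM$. By induction,
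\[
t_L-t_1\ge a_L-a_1-M .
\]
Similarly, choose $m'$ such that $0\le t'_L-(s_L+m'M)<M$. If $t'_{i+1}\ge s_{i+1}+m'M$, then (\ref{eq:barrier}) gives $t'_i>s_i+m'M-P_i$, and hence $t'_i\ge s_i+m'M$. By induction,
\[
t'_1-t'_L\ge s_1-s_L-M .
\]
The sum of the two bounds is $(a_L-s_L)-(a_1-s_1)-2M=uv(D_L-2M_0)$.
\end{proof}

In every chain $c_L$ has a private site, so the agent must board it. In all chains but one, the agent therefore completes a trip at level $1$ that reaches $c_L$. By Claims \ref{cl:seq} and \ref{cl:trip}, it makes at least
\[
(2-11\epsilon)\,(g-1)(L+1)\,uvN^2
\]
moves. Here $(g-1)(L+1)/k\to1$ as $k\to\infty$ and, independently, $uvN^2/p^2\to1$ as $p\to\infty$. Since $11\epsilon<\eta$, the number of moves is at least $(2-\eta)kp^2$ once $k$ and $p$ are both large. \qed

\end{document}
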